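\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\newtheorem{Definition}[Example]{Definition}
\newtheorem{Theorem}[Example]{Theorem}
\newtheorem{Remark}[Example]{Remark}
\newtheorem{Lemma}[Example]{Lemma}
\newtheorem{Corollary}[Example]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\title{A Characterization of Long Range Dependence\\ for Stable Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

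\begin{document}
\maketitle

\begin{abstract}
We determine which stationary $\alpha$-stable random fields, $0<\alpha<2$, have long memory in the sense of covariances of excursion indicators. Such a field is short range dependent if and only if its tail dependence coefficient is integrable. No symmetry, association or moving average structure is assumed. For a moving average, the criterion says that the kernel lies in the Lorentz space $\LL^{\alpha/2,\alpha}$. This disproves the conjecture of Makogin, Oesting, Rapp and Spodarev that the right space is $\LL^{\alpha/2}$. We show that $\LL^{\alpha/2}$ is instead the exact threshold for square integrable functionals. Under short range dependence, every functional with a finite moment of order $p>2$ satisfies the central limit theorem. For symmetric fields, the central limit theorem at the standard rate for all bounded functionals is equivalent to short range dependence.

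\medskip
AMS Subj. Class.: 60G10, 60G52, 60G60, 60F05.
\end{abstract}

\section{Introduction}

The study of long memory goes back to \cite{Hurst}. Accounts of the theory and its applications are given by \cite{Beran} and \cite{Sam16}. A stationary process with finite variance is usually called long range dependent when its covariance function is not integrable. Non-Gaussian stable processes have no covariance function, and \cite{KS} proposed to work with the covariances of excursion indicators instead. Throughout, $T$ is $\RR^d$ or $\ZZ^d$, and $\dd t$ is the Lebesgue or the counting measure, respectively.

\begin{Definition}\label{def:SRD}
A stationary random field $X=\{X(t),\,t\in T\}$ is \emph{short range dependent} (SRD) if
\begin{equation}\label{eq:SRD}
\int_T\int_\RR\int_\RR\big|\Cov(\one\{X(0)>u\},\one\{X(t)>v\})\big|\,\mu(\dd u)\,\mu(\dd v)\,\dd t<\infty
\end{equation}
for every finite measure $\mu$ on $\RR$. If not, it is \emph{long range dependent} (LRD).
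\end{Definition}

\cite{MORS} studied this notion for symmetric $\alpha$-stable (S$\alpha$S) moving averages $X(t)=\int_\RR m(t-x)\,\Lambda(\dd x)$ with a kernel $m\ge0$. Their Theorems 3.4 and 3.5 state that $X$ is SRD if $m\in\LL^{\alpha/2}(\RR)$, and LRD if
\begin{equation}\label{eq:MORS}
\int_\RR\int_\RR\big(m(x)\wedge m(y)\big)^\alpha\,\dd x\,\dd y=\infty .
\end{equation}
In Remark 3.8 they conjectured that $m\in\LL^{\alpha/2}(\RR)$ is also necessary for SRD. \cite{MS} extended the sufficient condition to infinitely divisible moving average fields. In the stable case, their condition is again $m\in\LL^{\alpha/2}$.

The same exponent appears in limit theory. The central limit theorems of \cite{Hsing} and \cite{PT} for bounded functionals of linear processes require the coefficients to be summable to the power $\alpha/2$. The covariance bounds of \cite{PTA} lead to this condition as well. \cite{XXY} treat regularly varying coefficients of the critical index $-2/\alpha$. For stable innovations, they obtain the standard normalization under the $\alpha/2$-condition, and a larger one under a condition corresponding to \eqref{eq:MORS}. The range in between is not covered.

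We settle the question for the following class, which contains all stable moving averages.

\begin{Definition}
A \emph{stable field} is a stationary, measurable and stochastically continuous real-valued field $X=\{X(t),\,t\in T\}$ whose finite-dimensional distributions are $\alpha$-stable, $\alpha\in(0,2)$, and for which $X(0)$ is not constant. Its \emph{tail dependence coefficient} is
\[
\chi(t)=\lim_{u\to\infty}\PP\big(|X(t)|>u\ \big|\ |X(0)|>u\big),\qquad t\in T.
\]
\end{Definition}

Our main result, Theorem \ref{thm:main}, states that
\[
\text{a stable field is SRD if and only if }\int_T\chi(t)\,\dd t<\infty .
\]
For max-stable processes with Fr\'echet margins, the same criterion is Theorem 4.3 of \cite{MORS}, since there $\chi(t)=2-\theta_t$ with the extremal coefficient $\theta_t$. One rule therefore decides the memory of both kinds of stable processes.

For moving averages, it follows that \eqref{eq:MORS}, with $|m|$ in place of $m$, is necessary and sufficient for LRD, whatever the sign of the kernel and the skewness of $\Lambda$ (Corollary \ref{cor:MA}). The conjecture fails for every $\alpha$ (Example \ref{ex:counter}). Its condition has a different meaning: $m\in\LL^{\alpha/2}$ holds exactly when $g(X)$ has an integrable covariance function for every \emph{square integrable} $g(X(0))$ (Theorem \ref{thm:L2}).

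The criterion also marks a phase transition. If $X$ is SRD, then $g(X)$ satisfies the central limit theorem whenever $g(X(0))$ has a finite moment of some order $p>2$ (Theorem \ref{thm:CLT}). If $X$ is symmetric and LRD, then the integrals of $\cos X(t)$ are not even tight under the standard normalization (Theorem \ref{thm:noCLT}). For skewed LRD fields we prove only the weaker statement that the normalized variance diverges for certain indicators. A related phase transition for estimators in max-stable time series was found by \cite{OR}.

The proofs use the Poisson chaos expansion of \cite{LP11} in place of Fourier inversion. The chaoses of order two and higher contribute at most a multiple of $\chi(t)$ to a covariance. The first chaos can be much larger than $\chi(t)$ at a given $t$, but positive definiteness shows that it is comparable after integration over $t$.

Section \ref{sec:cov} derives the covariance bounds, and Section \ref{sec:fields} proves the characterization. Moving averages are treated in Section \ref{sec:MA} and limit theorems in Section \ref{sec:CLT}. Two technical lemmas and the proof of Theorem \ref{thm:noCLT} are placed in the Appendix.

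\section{From L\'evy Measure to Covariance of Functionals}\label{sec:cov}

Let $Z$ be an infinitely divisible vector in $\RR^k$ with L\'evy measure $\nu_Z$ and no Gaussian part. Up to a shift, $Z$ is the compensated sum of the points of a Poisson process $\eta$ with intensity measure $\nu_Z$. Adding a point $z$ to $\eta$ turns $Z$ into $Z+z$. Write $\Delta_zF=F(\cdot+z)-F$. We use four results that can be found in \cite{LP11,LP17}.

If $F(Z)$ and $\tilde F(Z)$ are square integrable, and $F_n(z_1,\dots,z_n)=\EE\,\Delta_{z_1}\cdots\Delta_{z_n}F(Z)$, then the Fock space representation and the Poincar\'e inequality read
\begin{align}
\Cov(F(Z),\tilde F(Z))&=\sum_{n\ge1}\frac1{n!}\int F_n\tilde F_n\,\dd\nu_Z^{\otimes n},\label{eq:Fock}\\
\Var F(Z)&\le\int\EE(\Delta_zF(Z))^2\,\nu_Z(\dd z).\label{eq:Poincare}
\end{align}
Let $F,\tilde F$ be bounded and complex-valued, with $\|\Delta_zF\|_\infty$ and $\|\Delta_z\tilde F\|_\infty$ square integrable with respect to $\nu_Z(\dd z)$. The covariance identity \citep[see also][]{HPS} gives
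\begin{equation}\label{eq:covid}
\big|\EE F(Z)\tilde F(Z)-\EE F(Z)\,\EE\tilde F(Z)\big|\le\int\|\Delta_zF\|_\infty\|\Delta_z\tilde F\|_\infty\,\nu_Z(\dd z).
\end{equation}
For $F,\kappa\ge0$, the Mecke equation gives
\begin{equation}\label{eq:Mecke}
\int\kappa(z)\,\EE F(Z+z)\,\nu_Z(\dd z)=\EE\Big[F(Z)\int\kappa\,\dd\eta\Big].
\end{equation}

From now on, $X$ is a stable field. Let $\nu$ and $\nu_t$ be the L\'evy measures of $X(0)$ and $(X(0),X(t))$. Our results are not affected by rescaling $X$, so we assume $\nu(|x|>1)=1$. Then $\nu(\dd x)=\alpha c_\pm|x|^{-1-\alpha}\dd x$ on $\pm(0,\infty)$, where $c_++c_-=1$. Let $c_*$ be the smallest nonzero number among $c_+,c_-$. There is a finite measure $\Gamma_t$ on the unit circle, a multiple of the spectral measure, such that
\[
\nu_t(B)=\int\!\!\int_0^\infty\one_B(ra,rb)\,\alpha r^{-1-\alpha}\,\dd r\,\Gamma_t(\dd a,\dd b),\qquad \int|a|^\alpha\,\dd\Gamma_t=\int|b|^\alpha\,\dd\Gamma_t=1 .
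\]
Stable vectors are regularly varying, in the sense that
\begin{equation}\label{eq:RV}
u^\alpha\,\PP\big((X(0),X(t))/u\in B\big)\to\nu_t(B),\qquad u\to\infty,
\end{equation}
for $\nu_t$-continuity sets $B$ bounded away from the origin. See \cite{ST} and \cite{Sato} for these facts. In particular,
\[
\chi(t)=\nu_t(|x|>1,|y|>1)=\int(|a|\wedge|b|)^\alpha\,\dd\Gamma_t .
\]
For $\eps\in[0,\alpha/2]$ put
\[
\rho_\eps(t)=\int(|a|\wedge|b|)^{\alpha/2+\eps}(|a|\vee|b|)^{\alpha/2-\eps}\,\dd\Gamma_t .
\]
This quantity decreases in $\eps$, from $\rho_0(t)=\int|ab|^{\alpha/2}\dd\Gamma_t$ to $\rho_{\alpha/2}(t)=\chi(t)$. Up to normalization, $\rho_0$ is the $\alpha$-spectral covariance used by \cite{MORS}, taken without signs. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:rho2}
\rho_0(t)^2\le\chi(t)\int(|a|\vee|b|)^\alpha\,\dd\Gamma_t\le2\chi(t).
\end{equation}

For measurable $g:\RR\to\RR$ write $\|g\|_p=(\EE|g(X(0))|^p)^{1/p}$, and let $\LL^p(X)$ be the space of $g$ with $\|g\|_p<\infty$. Functions in $\LL^2(\nu)$ are always set to zero at the origin. For $g,h\in\LL^2(X)$ and $G,H\in\LL^2(\nu)$ define
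\[
R_{g,h}(t)=\Cov\big(g(X(0)),h(X(t))\big),\qquad K_{G,H}(t)=\int G(x)H(y)\,\nu_t(\dd x,\dd y).
\]
The \emph{first chaos kernel} of $g$ is the function $x\mapsto\EE g(X(0)+x)-\EE g(X(0))$. It belongs to $\LL^2(\nu)$ by \eqref{eq:Fock}.

Let $W_n=[0,n)^d\cap T$, $S_B(g)=\int_Bg(X(t))\,\dd t$ and $S_n(g)=S_{W_n}(g)$. The weights $\gamma_n(t)=\prod_{i=1}^d(1-|t_i|/n)_+$ increase to $1$, and every locally bounded measurable $\psi$ satisfies
\[
n^{-d}\int_{W_n}\int_{W_n}\psi(t-s)\,\dd s\,\dd t=\int_T\gamma_n(t)\psi(t)\,\dd t .
\]

\begin{Remark}\label{rem:Riemann}
The map $t\mapsto g(X(t))$ is continuous in mean square, and $K_{G,H}$ is continuous. For bounded continuous $g$, and for continuous $G,H$ with compact support in $\RR\setminus\{0\}$, this follows from stochastic continuity and \citet[Theorem 8.7]{Sato}. The general case follows by density, because $|K_{G,H}|\le\|G\|_{\LL^2(\nu)}\|H\|_{\LL^2(\nu)}$. For $T=\RR^d$ we may therefore pass from finite sums to integrals by taking Riemann sums.
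\end{Remark}

\begin{Lemma}\label{lem:pd}
\begin{enumerate}
\item[(a)] If $g\in\LL^2(X)$ has first chaos kernel $G$, then $n^{-d}\Var S_n(g)\ge\int_T\gamma_nK_{G,G}\,\dd t$.
\item[(b)] If $G,H\in\LL^2(\nu)$ are nonnegative and $K_{G,G},K_{H,H}$ are integrable, then
\[
\Big(\int_TK_{G,H}\,\dd t\Big)^2\le\int_TK_{G,G}\,\dd t\int_TK_{H,H}\,\dd t .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Z=(X(t_1),\dots,X(t_k))$. By stationarity,
\begin{equation}\label{eq:gram}
\sum_{i,j}K_{G,H}(t_j-t_i)=\int\Big(\sum_iG(z_i)\Big)\Big(\sum_jH(z_j)\Big)\,\nu_Z(\dd z).
\end{equation}
For $H=G$, this is the first term of the expansion \eqref{eq:Fock} of $\Var\sum_jg(Z_j)$, all of whose terms are nonnegative. Riemann sums give (a). For (b), apply the Cauchy--Schwarz inequality in \eqref{eq:gram} and take Riemann sums over $W_n$. This gives the claim with the weight $\gamma_n$ in all three integrals. Now let $n\to\infty$.
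\end{proof}

Put $w(x)=|x|\vee|x|^{-1}$ and $\|G\|_{\nu,\eps}^2=\int G^2w^{2\eps}\,\dd\nu$.

\begin{Lemma}\label{lem:op}
For $\eps\in[0,\alpha/2]$ and $G,H\in\LL^2(\nu)$ with finite norms $\|\cdot\|_{\nu,\eps}$,
\[
\int|G(x)H(y)|\,\nu_t(\dd x,\dd y)\le c_*^{-1}\rho_\eps(t)\,\|G\|_{\nu,\eps}\|H\|_{\nu,\eps}.
\]
\end{Lemma}

\begin{proof}
Directions $(a,b)$ with $ab=0$ do not contribute. If $c_+$ or $c_-$ vanishes, then $\Gamma_t$ does not charge the directions in which $a$ or $b$ has the corresponding sign. For the remaining directions, the substitution $x=ra$ gives
\[
\int_0^\infty G(ra)^2w(ra)^{2\eps}\,\alpha r^{-1-\alpha}\,\dd r\le c_*^{-1}|a|^\alpha\|G\|_{\nu,\eps}^2,
\]
and similarly for $H$ and $b$. Moreover, $w(ra)w(rb)\ge(|a|\vee|b|)/(|a|\wedge|b|)$. By the Cauchy--Schwarz inequality,
\[
\int_0^\infty|G(ra)H(rb)|\,\alpha r^{-1-\alpha}\,\dd r\le c_*^{-1}\Big(\frac{|a|\wedge|b|}{|a|\vee|b|}\Big)^{\eps}|ab|^{\alpha/2}\,\|G\|_{\nu,\eps}\|H\|_{\nu,\eps}.
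\]
Integrate with respect to $\Gamma_t$.
\end{proof}

The main result of this section follows. Its part (a) is also a consequence of the formula of \cite{CC} for the maximal correlation of a stable vector.

\begin{Theorem}\label{thm:cov}
Let $g,h\in\LL^2(X)$ have first chaos kernels $G,H$, and let $t\in T$.
\begin{enumerate}
\item[(a)] $|R_{g,h}(t)|\le c_*^{-1}\rho_0(t)\,\|g\|_2\|h\|_2$.
\item[(b)] $|R_{g,h}(t)-K_{G,H}(t)|\le2c_*^{-2}\chi(t)\,\|g\|_2\|h\|_2$.
\item[(c)] For each $p\in(2,\infty)$ there are $\eps\in(0,\alpha/2)$ and $C<\infty$, depending only on $p$ and the law of $X(0)$, such that $|R_{g,h}(t)|\le C\rho_\eps(t)\,\|g\|_p\|h\|_p$ for $g,h\in\LL^p(X)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $g_n(x_1,\dots,x_n)=\EE\,\Delta_{x_1}\cdots\Delta_{x_n}g(X(0))$, and define $h_n$ in the same way. These functions vanish when one of their arguments is zero. Formula \eqref{eq:Fock} for $Z=(X(0),X(t))$ reads
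\[
R_{g,h}(t)=\sum_{n\ge1}\frac1{n!}\int g_n(x_1,\dots,x_n)h_n(y_1,\dots,y_n)\prod_{i=1}^n\nu_t(\dd x_i,\dd y_i),
\]
and the first term is $K_{G,H}(t)$. Put $r_t=1\wedge(\rho_0(t)/c_*)$. By Lemma \ref{lem:op} with $\eps=0$ and the Cauchy--Schwarz inequality, the form $\int|G(x)H(y)|\,\dd\nu_t$ is bounded on $\LL^2(\nu)\times\LL^2(\nu)$ with constant $r_t$. Apply this to the pairs $(x_1,y_1),\dots,(x_n,y_n)$ one after the other. The $n$-th integral is then at most $r_t^n\|g_n\|\|h_n\|$ in absolute value, with norms in $\LL^2(\nu^{\otimes n})$.

Since $\sum_n\|g_n\|^2/n!=\Var g(X(0))\le\|g\|_2^2$, the terms of order $n\ge j$ sum to at most $r_t^j\|g\|_2\|h\|_2$. The case $j=1$ is (a). The case $j=2$ and \eqref{eq:rho2} give (b).

By Lemma \ref{lem:kernel} in the Appendix, $\|G\|_{\nu,\eps}\le C\|g\|_p$ and $\|H\|_{\nu,\eps}\le C\|h\|_p$ for a suitable $\eps$. So (c) follows from (b), Lemma \ref{lem:op} and $\chi\le\rho_\eps$.
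\end{proof}

\section{Long Range Dependence of $\alpha$-stable Random Fields}\label{sec:fields}

The ratio $\rho_\eps(t)/\chi(t)$ can be arbitrarily large. Stationarity nevertheless makes the two integrals comparable, as long as $\eps>0$.

\begin{Lemma}\label{lem:key}
For every $\eps\in(0,\alpha/2]$,
\[
\int_T\rho_\eps(t)\,\dd t\le\Big(1+\frac{\alpha}{2\eps}\Big)\int_T\chi(t)\,\dd t .
\]
\end{Lemma}

\begin{proof}
Assume that $\chi$ is integrable. For $s\in\RR$ let $G(x)=\one\{|x|>e^{s/2}\}$ and $H(y)=\one\{|y|>e^{-s/2}\}$. Homogeneity gives $K_{G,G}=e^{-\alpha s/2}\chi$ and $K_{H,H}=e^{\alpha s/2}\chi$. With $\omega=\log|a/b|$, and with integrands read as zero when $ab=0$,
\[
K_{G,H}(t)=\int\big(|a|e^{-s/2}\wedge|b|e^{s/2}\big)^\alpha\,\dd\Gamma_t=\int|ab|^{\alpha/2}e^{-\alpha|\omega-s|/2}\,\dd\Gamma_t .
\]
Lemma \ref{lem:pd}(b) therefore yields
\[
\int_T\int|ab|^{\alpha/2}e^{-\alpha|\omega-s|/2}\,\dd\Gamma_t\,\dd t\le\int_T\chi(t)\,\dd t\qquad\text{for all }s\in\RR .
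\]
Multiply by $e^{-\eps|s|}$ and integrate over $s$. The right-hand side gains the factor $2/\eps$. On the left,
\[
\int_\RR e^{-\eps|s|}e^{-\alpha|\omega-s|/2}\,\dd s\ge e^{-\eps|\omega|}\int_\RR e^{-(\eps+\alpha/2)|\omega-s|}\,\dd s=\frac{2e^{-\eps|\omega|}}{\eps+\alpha/2}.
\]
The claim follows because $\rho_\eps(t)=\int|ab|^{\alpha/2}e^{-\eps|\omega|}\,\dd\Gamma_t$.
\end{proof}

Call a nonempty bounded interval $I=(u_1,u_2]$ \emph{modal} if $\PP(X(0)\in I)\ge\PP(X(0)\in I+x)$ for all $x\in\RR$. Modal intervals of every length exist, since the right-hand side is continuous in $x$ and vanishes at infinity.

\begin{Theorem}\label{thm:main}
Let $X$ be a stable field and $I$ a modal interval. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $X$ is short range dependent.
\item[(b)] $\int_T\chi(t)\,\dd t<\infty$.
\item[(c)] For each $p\in(2,\infty)$ there is an integrable function $\psi_p$ on $T$ such that $|R_{g,h}(t)|\le\psi_p(t)\|g\|_p\|h\|_p$ for all $g,h\in\LL^p(X)$ and $t\in T$.
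\item[(d)] $\liminf_{n\to\infty}n^{-d}\Var S_n(\one_I)<\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(b)$\Rightarrow$(c). Combine Theorem \ref{thm:cov}(c) and Lemma \ref{lem:key}.

(c)$\Rightarrow$(a). The integral in \eqref{eq:SRD} is at most $\mu(\RR)^2\int_T\psi_3\,\dd t$.

(a)$\Rightarrow$(d). We have $\one_I=\one_{(u_1,\infty)}-\one_{(u_2,\infty)}$. So \eqref{eq:SRD} with $\mu=\delta_{u_1}+\delta_{u_2}$ shows that $R_{\one_I,\one_I}$ is integrable, and $n^{-d}\Var S_n(\one_I)=\int_T\gamma_nR_{\one_I,\one_I}\,\dd t$ is bounded.

(d)$\Rightarrow$(b). The first chaos kernel of $\one_I$ is $G(x)=\PP(X(0)\in I-x)-\PP(X(0)\in I)$. It is nonpositive because $I$ is modal, and it tends to $-\PP(X(0)\in I)<0$ as $|x|\to\infty$. Hence $-G(x)\ge c\,\one\{|x|>u\}$ for some $c,u>0$, and $K_{G,G}\ge c^2u^{-\alpha}\chi$. By Lemma \ref{lem:pd}(a),
\[
n^{-d}\Var S_n(\one_I)\ge c^2u^{-\alpha}\int_T\gamma_n(t)\chi(t)\,\dd t .
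\]
Monotone convergence gives (b).
\end{proof}

Thus it suffices to check \eqref{eq:SRD} for one measure with two atoms. For symmetric fields, one atom is enough.

\begin{Corollary}
Let $X$ be a symmetric stable field and $u\ne0$. Then $X$ is SRD if and only if \eqref{eq:SRD} holds for $\mu=\delta_u$. If $X$ is LRD, then $n^{-d}\Var S_n(\one_{(u,\infty)})\to\infty$.
\end{Corollary}

\begin{proof}
Symmetric stable laws are unimodal \citep[Theorem 53.1]{Sato}, so $I=(-|u|,|u|]$ is modal. By symmetry, $S_n(\one_{(u,\infty)})$ and $S_n(\one_{(-u,\infty)})$ have the same variance. Hence $\Var S_n(\one_I)\le4\Var S_n(\one_{(u,\infty)})$. If $X$ is LRD, Theorem \ref{thm:main} gives the stated divergence, and then \eqref{eq:SRD} fails for $\mu=\delta_u$.
\end{proof}

At the endpoint $p=2$, the coefficient $\rho_0$ takes the place of $\chi$.

\begin{Theorem}\label{thm:L2}
For a stable field $X$, the following statements are equivalent.
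\begin{enumerate}
\item[(a)] $\int_T\rho_0(t)\,\dd t<\infty$.
\item[(b)] $\int_T|R_{g,g}(t)|\,\dd t<\infty$ for every $g\in\LL^2(X)$.
\item[(c)] $\sup_nn^{-d}\Var S_n(g)<\infty$ for every $g\in\LL^2(X)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Theorem \ref{thm:cov}(a) gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. Assume (c). Apply the uniform boundedness principle to the operators $g\mapsto n^{-d/2}(S_n(g)-\EE S_n(g))$ from $\LL^2(X)$ to $\LL^2(\PP)$. It gives $M<\infty$ such that
\begin{equation}\label{eq:UB}
\int_T\gamma_nR_{g,g}\,\dd t\le M\|g\|_2^2\qquad\text{for all $n$ and all }g\in\LL^2(X).
\end{equation}
Fix $N>0$, and put $G(x)=|x|^{\alpha/2}\one\{1<|x|<e^N\}$ and $g_u(x)=G(x/u)$. As $u\to\infty$, relation \eqref{eq:RV} yields $u^\alpha\|g_u\|_2^2\to\alpha N$ and
\[
u^\alpha R_{g_u,g_u}(t)\to K_{G,G}(t)=\alpha\int|ab|^{\alpha/2}\big(N-\big|\log|a/b|\big|\big)_+\,\dd\Gamma_t .
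\]
The convergence is bounded, since $|R_{g_u,g_u}|\le\|g_u\|_2^2$. Hence \eqref{eq:UB} implies
\[
\int_T\gamma_n(t)\int|ab|^{\alpha/2}\Big(1-\frac{|\log|a/b||}{N}\Big)_+\dd\Gamma_t\,\dd t\le M .
\]
Letting $n,N\to\infty$ gives (a).
\end{proof}

\section{Long Range Dependence of $\alpha$-stable Moving Averages}\label{sec:MA}

Let $\Lambda$ be an $\alpha$-stable random measure on $T$ with control measure $\dd x$ and constant skewness. Let $m\in\LL^\alpha(T)$ be nonzero. If $\alpha=1$ and $\Lambda$ is skewed, assume also that $m\log|m|$ is integrable. We consider a measurable version of
\begin{equation}\label{eq:MA}
X(t)=\int_Tm(t-x)\,\Lambda(\dd x),\qquad t\in T .
\end{equation}
For $T=\ZZ^d$, this is a linear field with independent stable innovations. Let $m^*$ be the nonincreasing rearrangement of $|m|$, a function on $(0,\infty)$. The Lorentz space $\LL^{\alpha/2,\alpha}(T)$ consists of the kernels with $\int_0^\infty s\,m^*(s)^\alpha\,\dd s<\infty$.

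\begin{Corollary}\label{cor:MA}
Let $X$ be given by \eqref{eq:MA}.
\begin{enumerate}
\item[(a)] $X$ is SRD if and only if
\[
\int_T\int_T\big(|m(x)|\wedge|m(y)|\big)^\alpha\,\dd x\,\dd y<\infty,
\]
that is, if and only if $m\in\LL^{\alpha/2,\alpha}(T)$.
\item[(b)] $R_{g,g}$ is integrable for every $g\in\LL^2(X)$ if and only if $m\in\LL^{\alpha/2}(T)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Up to scale, $\nu_t$ is the image of the product of $\dd x$ and the L\'evy measure of the noise under the map $(x,z)\mapsto z\,(m(-x),m(t-x))$; see \citet[Chapter 3]{ST}. With $\sigma=\int_T|m|^\alpha\dd x$, this gives
\[
\chi(t)=\frac1\sigma\int_T\big(|m(-x)|\wedge|m(t-x)|\big)^\alpha\dd x,\qquad
\rho_0(t)=\frac1\sigma\int_T|m(-x)m(t-x)|^{\alpha/2}\dd x .
\]
Thus $\sigma\int_T\rho_0\,\dd t=(\int_T|m|^{\alpha/2}\dd x)^2$. Also, $\sigma\int_T\chi\,\dd t$ is the double integral in (a), which equals
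\[
\int_0^\infty\!\!\int_0^\infty m^*(r\vee s)^\alpha\,\dd r\,\dd s=2\int_0^\infty s\,m^*(s)^\alpha\,\dd s .
\]
Apply Theorems \ref{thm:main} and \ref{thm:L2}.
\end{proof}

\begin{Example}\label{ex:counter}
Let $T=\RR$ or $\ZZ$, $\beta\ge0$ and
\[
m(x)=\big(x\log^\beta x\big)^{-2/\alpha}\,\one\{x\ge2\}.
\]
Then $s\,m^*(s)^\alpha\sim(s\log^{2\beta}s)^{-1}$ as $s\to\infty$, so $X$ is SRD exactly when $\beta>1/2$. On the other hand, $m\in\LL^{\alpha/2}(T)$ exactly when $\beta>1$. For every $\alpha\in(0,2)$ and $\beta\in(1/2,1]$, the nonnegative kernel $m$ is therefore a counterexample to the conjecture of \cite{MORS}. For $T=\ZZ$, this is also the range of $\beta$ not covered by the limit theorems of \cite{XXY}.
\end{Example}

\begin{Example}
Linear fractional stable noise on $\RR$ with Hurst index $H\in(0,1)$, $H\ne1/\alpha$, has the kernel $m(x)=x_+^{H-1/\alpha}-(x-1)_+^{H-1/\alpha}$. This kernel changes sign if $H<1/\alpha$. Since $m^*(s)$ is of order $s^{H-1-1/\alpha}$ as $s\to\infty$, the noise is SRD if and only if $H<1-1/\alpha$.
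\end{Example}

\section{Application to Limit Theorems}\label{sec:CLT}

We now show that short range dependence alone gives the central limit theorem, with no mixing assumption and no regularity of the functional. The proof adapts the block argument of \cite{Newman}; see also \cite{BS}.

\begin{Theorem}\label{thm:CLT}
Let $X$ be a stable field. Assume either that $X$ is SRD and $g\in\LL^p(X)$ for some $p\in(2,\infty)$, or that $\rho_0$ is integrable and $g\in\LL^2(X)$. Then
\[
\frac{S_n(g)-n^d\,\EE g(X(0))}{n^{d/2}}\xrightarrow{\ d\ }N(0,\sigma_g^2),\qquad \sigma_g^2=\int_TR_{g,g}(t)\,\dd t\in[0,\infty).
\]
\end{Theorem}

\begin{proof}
Put $p=2$ in the second case. In both cases $\chi$ is integrable, and Theorems \ref{thm:main} and \ref{thm:cov}(a) give $\int_T|R_{g,h}|\,\dd t\le C\|g\|_p\|h\|_p$ on $\LL^p(X)$. So $\sigma_g^2$ is continuous in $g\in\LL^p(X)$, and $n^{-d}\Var S_n(g-h)\le C\|g-h\|_p^2$ for all $n$. By density, we may assume that $g$ is bounded and Lipschitz, with $\EE g(X(0))=0$.

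Then $\|\Delta_zg\|_\infty\le LH(z)$ for some $L$, where $H(z)=|z|\wedge1$. We have $\|H\|_{\nu,\eps}<\infty$ for small $\eps>0$, so $U=K_{H,H}$ is integrable by Lemmas \ref{lem:op} and \ref{lem:key}. Let $A$ and $B$ be finite unions of lattice cubes. Apply \eqref{eq:covid} to exponentials of Riemann sums and use Remark \ref{rem:Riemann}. For $\zeta\in\RR$, this yields
\begin{equation}\label{eq:newman}
\big|\EE e^{i\zeta(S_A(g)+S_B(g))}-\EE e^{i\zeta S_A(g)}\,\EE e^{i\zeta S_B(g)}\big|\le L^2\zeta^2\int_A\int_BU(t-s)\,\dd t\,\dd s .
\end{equation}

Fix an integer $l\ge1$ and place $k=\lfloor n/l\rfloor^d$ disjoint translates $B_1,\dots,B_k$ of $W_l$ in $W_n$. The rest of $W_n$ has measure $o(n^d)$. Its contribution to $S_n(g)$ has variance $o(n^d)$ and can be neglected. Use \eqref{eq:newman} with $A=B_j$ and $B=\bigcup_{i>j}B_i$, for $j=1,\dots,k-1$. Since $\int_{B_j}\int_{T\setminus B_j}U(t-s)\,\dd t\,\dd s=l^d\int_T(1-\gamma_l)U\,\dd t$, we get
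\[
\Big|\EE e^{i\zeta n^{-d/2}\sum_jS_{B_j}(g)}-\big(\EE e^{i\zeta n^{-d/2}S_l(g)}\big)^k\Big|\le L^2\zeta^2\int_T(1-\gamma_l)U\,\dd t .
\]
As $n\to\infty$, the $k$-th power tends to $\exp(-\frac12\zeta^2\int_T\gamma_lR_{g,g}\,\dd t)$, by the central limit theorem for independent summands. Finally let $l\to\infty$ and use dominated convergence.
\end{proof}

For an LRD field, the normalized variance of $S_n(\one_I)$ diverges by Theorem \ref{thm:main}. This alone does not exclude convergence in distribution. For symmetric fields, we can exclude it with an explicit functional.

\begin{Theorem}\label{thm:noCLT}
Let $X$ be a symmetric stable field which is LRD, and let $\xi>0$. Then, for any constants $v_n$, the sequence
\[
n^{-d/2}\Big(\int_{W_n}\cos(\xi X(t))\,\dd t-v_n\Big),\qquad n\ge1,
\]
has no tight subsequence.
\end{Theorem}

The proof is in the Appendix. Theorems \ref{thm:CLT} and \ref{thm:noCLT} together give the following characterization.

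\begin{Corollary}
A symmetric stable field is SRD if and only if $n^{-d/2}(S_n(g)-\EE S_n(g))$ converges in distribution for every bounded measurable $g$.
\end{Corollary}

\appendix
\section{Appendix}

\begin{Lemma}\label{lem:kernel}
Let $p\in(2,\infty)$ and $p'=p/(p-2)$. Let $\eps>0$ satisfy $2\eps<2-\alpha$ and $2\eps p'<\alpha$. There is a constant $C$, depending only on $p$, $\eps$ and the law of $X(0)$, such that the first chaos kernel $G$ of any $g\in\LL^p(X)$ satisfies $\|G\|_{\nu,\eps}\le C\|g\|_p$.
\end{Lemma}

\begin{proof}
Let $f$ be the density of $X(0)$. We first show that
\begin{equation}\label{eq:Hell}
\int_\RR\big(\sqrt{f(u-x)}-\sqrt{f(u)}\big)^2\,\dd u\le C(x^2\wedge1).
\end{equation}
This expresses the known finiteness of the Fisher information of stable laws \citep[cf.][]{BCG}. We include a proof based on the inequality of \cite{Glaeser}.

The part of $X(0)$ made of the jumps in $[-1,1]$ has a characteristic function $e^{\Psi}$, where $\Psi$ is smooth, has derivatives of at most linear growth, and satisfies $\operatorname{Re}\Psi(s)\le C-c|s|^\alpha$. Its density is therefore a Schwartz function. As $f$ is the convolution of this density with a probability measure, $f$ is smooth and all its derivatives are integrable. In particular,
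\[
M(u)=\sup_{|v-u|\le1}|f''(v)|\le|f''(u)|+\int_{u-1}^{u+1}|f'''(v)|\,\dd v
\]
is integrable. Taylor's formula and $f(u\pm s)\ge0$ give $|f'(u)|\le f(u)/s+sM(u)/2$ for $s\in(0,1]$. Where $f>0$, the choice $s^2=f/(f+M)$ yields $f'^2\le\frac94f(f+M)$. Where $f=0$, also $f'=0$. So the derivatives of $\sqrt{f+\delta}$ are bounded in $\LL^2(\RR)$, uniformly in $\delta>0$. Letting $\delta\to0$ bounds the left-hand side of \eqref{eq:Hell} by $Cx^2$. It is also at most $2$, which proves \eqref{eq:Hell}.

Write $G(x)=\int g(u)(f(u-x)-f(u))\,\dd u$ and factor the difference of densities as a difference of squares. The Cauchy--Schwarz inequality and \eqref{eq:Hell} give
\[
G(x)^2\le C(x^2\wedge1)\big(\EE g(X(0)+x)^2+\EE g(X(0))^2\big).
\]
Put $\kappa(x)=(x^2\wedge1)w(x)^{2\eps}$. By the choice of $\eps$, both $\kappa$ and $\kappa^{p'}$ are $\nu$-integrable. Let $\eta$ be the Poisson process of the jumps of $X(0)$. The infinitely divisible variable $V=\int\kappa\,\dd\eta$ then has a finite moment of order $p'$ \citep[Theorem 25.3]{Sato}. By \eqref{eq:Mecke} and H\"older's inequality,
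\[
\|G\|_{\nu,\eps}^2\le C\,\EE\big[g(X(0))^2(V+\EE V)\big]\le2C\,(\EE V^{p'})^{1/p'}\|g\|_p^2 .\qedhere
\]
\end{proof}

For the rest of the Appendix, $X$ is symmetric, $\xi>0$ is fixed, and
\[
q(x)=1-\cos(\xi x),\qquad\lambda=\int q\,\dd\nu,\qquad\text{so that}\quad\EE\cos(\xi X(0))=e^{-\lambda}.
\]
The next lemma bounds fluctuations from below by a small change of the underlying law, an idea developed in general form by \cite{Chat}.

\begin{Lemma}\label{lem:anti}
There are $\eps_0,C>0$, depending only on $\alpha$ and $\xi$, with the following property. Let $Z=(X(t_1),\dots,X(t_k))$ and $Q(z)=k^{-1}\sum_jq(z_j)$. If $\PP(|Q(Z)-v|>\tau)\le\eps_0$ for some $v\in\RR$ and $\tau\in(0,1]$, then
\begin{equation}\label{eq:anti}
\int_{\{Q\le\tau\}}Q^2\,\dd\nu_Z\le C\tau^2\qquad\text{and}\qquad\int_{\{Q>\tau\}}Q\,\dd\nu_Z\le C\tau^{\alpha/2}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $A$ be the first integral in \eqref{eq:anti}. It is finite because $\int Q\,\dd\nu_Z=\lambda$. To prove the first bound we may assume $A\ge\tau^2$. The even function $\phi=A^{-1/2}Q\,\one\{Q\le\tau\}$ satisfies
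\[
\int\phi\,\dd\nu_Z<\infty,\qquad\int\phi^2\,\dd\nu_Z=1,\qquad\int Q\phi\,\dd\nu_Z=\sqrt A,\qquad\int Q^2\phi\,\dd\nu_Z\le\tau\sqrt A\le A .
\]
Let $Y$ be a compound Poisson vector with L\'evy measure $\phi\,\nu_Z$, independent of $Z$. It is symmetric. Put
\[
D=Q(Z+Y)+Q(Z-Y)-2Q(Z)=\frac2k\sum_j\cos(\xi Z_j)\,q(Y_j).
\]

\emph{Step 1: $D$ is usually at most $4\tau$.} The vectors $Z$ and $Z+Y$ are the symmetric sums of the points of Poisson processes with intensities $\nu_Z$ and $(1+\phi)\nu_Z$. The law of the second process has the density $e^{-\int\phi\,\dd\nu_Z}\prod_{z\in\eta}(1+\phi(z))$ with respect to the law of the first. This density has second moment $\exp(\int\phi^2\dd\nu_Z)=e$. By the Cauchy--Schwarz inequality and the symmetry of $Y$, we get $\PP(|Q(Z\pm Y)-v|>\tau)\le\sqrt{e\eps_0}$. Hence
\begin{equation}\label{eq:step1}
\PP(|D|>4\tau)\le\eps_0+2\sqrt{e\eps_0}.
\end{equation}

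\emph{Step 2: $D$ is often of order $\sqrt A$.} We have $\EE q(Y_j)=1-e^{-\lambda_j}$, where $\lambda_j=\int q(z_j)\phi(z)\,\nu_Z(\dd z)$. These numbers have average $\sqrt A$, and $\lambda_j\le(\int q^2\dd\nu)^{1/2}\le\sqrt{2\lambda}$. Therefore
\[
c_0\sqrt A\le\EE Q(Y)\le\sqrt A,\qquad c_0=\frac{1-e^{-\sqrt{2\lambda}}}{\sqrt{2\lambda}} .
\]
Since $2q(x)=|e^{i\xi x}-1|^2$, the function $\sqrt Q$ is even and subadditive. It follows that
\[
(Q(Y+z)-Q(Y))^2\le\big(Q(z)+2\sqrt{Q(z)Q(Y)}\big)^2\le2Q(z)^2+8Q(z)Q(Y).
\]
So \eqref{eq:Poincare} gives $\Var Q(Y)\le10A$, and $\EE Q(Y)^2\le11A$. By the Paley--Zygmund inequality, $\PP(Q(Y)\ge c_0\sqrt A/2)\ge c_0^2/44$.

Furthermore, $D\le2Q(Y)$ and $\EE[D\mid Y]=2e^{-\lambda}Q(Y)$. This forces $\PP(D\ge e^{-\lambda}Q(Y)\mid Y)\ge e^{-\lambda}/2$. Altogether,
\begin{equation}\label{eq:step2}
\PP\big(D\ge e^{-\lambda}c_0\sqrt A/2\big)\ge e^{-\lambda}c_0^2/88 .
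\end{equation}
Choose $\eps_0$ so that the right-hand side of \eqref{eq:step1} is smaller than that of \eqref{eq:step2}. Then $e^{-\lambda}c_0\sqrt A/2\le4\tau$, which proves the first bound in \eqref{eq:anti}.

\emph{Step 3: scaling.} Let $\pi(s)=\nu_Z(Q>s)$, which is finite for $s>0$. Since $Q(z)\le4Q(z/2)$ and $\nu_Z$ is homogeneous of degree $-\alpha$, we have $\pi(s)\le2^{-\alpha}\pi(s/4)$. Thus
\[
(2^\alpha-1)\pi(\tau)\le\nu_Z(\tau/4<Q\le\tau)\le16A/\tau^2\le C .
\]
Iteration gives $\pi(s)\le C(\tau/s)^{\alpha/2}$ for $s\ge\tau$. As $Q\le2$ and $\alpha<2$,
\[
\int_{\{Q>\tau\}}Q\,\dd\nu_Z=\tau\pi(\tau)+\int_\tau^2\pi(s)\,\dd s\le C\tau^{\alpha/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noCLT}]
Suppose that a subsequence is tight. Then there are $M$ and constants $v_n'$ such that $\PP(|n^{-d}S_n(q)-v_n'|>Mn^{-d/2})\le\eps_0/2$ for infinitely many $n$. Take such an $n$, so large that $\tau=2Mn^{-d/2}\le1$.

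Let $t_1,\dots,t_k$ be the $k=(nN)^d$ points of $W_n\cap N^{-1}\ZZ^d$. Here $N=1$ if $T=\ZZ^d$, and $N$ is a large integer otherwise. By Remark \ref{rem:Riemann}, the hypothesis of Lemma \ref{lem:anti} holds with $v=v_n'$.

Fix an integer $l\ge1$. We have $\gamma_l\le1$, $q\le2$ and $k^{-1}\sum_j\gamma_l(t_j-t_i)\le(l/n)^d$ for each $i$. Hence
\[
\frac1{k^2}\sum_{i,j}\gamma_l(t_j-t_i)\,q(z_i)q(z_j)\le\min\big\{Q(z)^2,\ 2(l/n)^dQ(z)\big\}.
\]
Integrate with respect to $\nu_Z$, using the first bound on $\{Q\le\tau\}$ and the second on $\{Q>\tau\}$. Apply \eqref{eq:anti}, multiply by $n^d$, and let $N\to\infty$ if $T=\RR^d$. The result is
\[
\int_T\gamma_n\gamma_lK_{q,q}\,\dd t\le4CM^2+2Cl^d\tau^{\alpha/2}.
\]
Let $n\to\infty$ along the subsequence, so that $\tau\to0$, and then let $l\to\infty$. This shows that $K_{q,q}$ is integrable.

It remains to compare $K_{q,q}$ with $\chi$. We have $q(x)q(y)=q(x)+q(y)-\frac12q(x+y)-\frac12q(x-y)$ and $\int_0^\infty q(ra)\,\alpha r^{-1-\alpha}\dd r=\lambda|a|^\alpha$. Therefore
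\[
K_{q,q}(t)=\lambda\int\Big(|a|^\alpha+|b|^\alpha-\tfrac12|a+b|^\alpha-\tfrac12|a-b|^\alpha\Big)\,\dd\Gamma_t .
\]
If $|b|\le|a|$, two applications of the concavity of $s\mapsto s^{\alpha/2}$ give
\[
\tfrac12|a+b|^\alpha+\tfrac12|a-b|^\alpha\le(a^2+b^2)^{\alpha/2}\le|a|^\alpha+(2^{\alpha/2}-1)|b|^\alpha .
\]
The case $|a|\le|b|$ is symmetric. So $K_{q,q}\ge\lambda(2-2^{\alpha/2})\chi$, and $\chi$ is integrable. By Theorem \ref{thm:main}, $X$ is SRD, which is a contradiction.
\end{proof}

\end{document}
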